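\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\Large\bf On the Largest Bose-Einstein Condensate\\[2mm] in Any Dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
For any number $N$ of bosons in a volume $V$, with any potential energy and
in any dimension $D$, the fraction $N_0/N$ at zero momentum is at most the
phase-space density $\rho\lambda^D$. The supremum of $VN_0/(N\lambda^D)$ over
all vessels and potentials is asymptotic to $\sqrt{3N/(4\pi)}$ for $D=1$. It is
of order $N/\ln N$ for $D=2$, where Hohenberg's bound is lowered by a factor
$e$, and of order $N$ for $D\ge3$. Trapped gases are also treated.
\end{abstract}

\section{How large can a condensate be?}

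Perez Rojas \cite{PR} argued that a finite ideal Bose gas has an arbitrarily
large ground state population in every dimension, once it is sufficiently
degenerate. The finite ideal gas is now understood in great detail
\cite{KvD,CD,DL}. Here we drop the assumption that the gas is ideal. We ask how
much degeneracy a given population requires when the interaction and the
external potential may be chosen at will.

For dilute repulsive gases there are upper bounds on the critical temperature
\cite{SU,NNSS}, and a proof of condensation of dilute hard spheres has been
announced \cite{OAI}. Leggett \cite{Leggett} bounded the condensate for weak
repulsion. The continuum bounds known to us that do not depend on the
interaction come from Bogoliubov's inequality and its refinements. For $D\ge3$,
Roepstorff \cite{Roep} bounded the squared order parameter per particle by the
root $R$ of
\[
1-R=(RT/2T_c)^{D/2},
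\]
where $T_c$ is the critical temperature of the ideal gas. This root behaves as
$2T_c/T$ at high temperature. For $D=2$, Hohenberg's argument \cite{Hoh} in a
periodic square gives asymptotically $N_0/N\le1/(1+c)$, with
$c=\ln N/(2\rho\lambda^2)$. For $D=1$, Fischer \cite{Fischer} bounded the length
of a trapped condensate in terms of its profile. An extremal problem similar to
ours, without temperature, has been solved for hard-core lattice bosons
\cite{TVS}.

We put $\hbar^2/2m=k_B=1$ and $\beta=1/T$, so that the thermal wavelength is
$\lambda=\sqrt{4\pi\beta}$. Let $\Lambda\subset\R^D$ be a cube of volume $V$,
let $\rho=N/V$, and let
\[
H=-\sum_{i=1}^N\Delta_i+W(X),\qquad X=(x_1,\dots,x_N)=(x_1,X'),
\]
with Dirichlet walls. Here $W$ is any bounded, measurable, real symmetric
function. Our upper bounds are uniform in $W$. By monotone limits in the
Feynman-Kac formula they therefore also cover hard cores and vessels of any
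shape.

Let $K(X,Y)\ge0$ be the kernel of $Pe^{-\beta H/2}$, where $P$ projects on
symmetric functions. The partition function is $Z=\iint K^2$, and the
one-particle density matrix is
\begin{equation}\label{gamma}
\gamma(x,y)=\frac NZ\int K((x,X'),Y)\,K((y,X'),Y)\,dX'dY .
\end{equation}
All kernels are extended by zero outside the vessel. The zero-momentum
population is $N_0=V^{-1}\iint\gamma$. We define the coherence volume and its
largest value by
\[
v=V\frac{N_0}{N}=\frac1N\iint\gamma(x,y)\,dx\,dy,\qquad
M_D(N)=\sup_{\Lambda,W}\frac{v}{\lambda^D}.
\]
By scaling, $M_D(N)$ does not depend on $T$.

In Feynman's picture \cite{Feyn}, $Z$ is a sum of nonnegative weights of
permutations. Let $N_1\le N$ be the mean number of fixed points of the
permutation, that is, of particles which take part in no exchange.

\medskip\noindent{\bf Theorem 1.} {\it For all $D,N,T$ and $W$, with Dirichlet
or periodic boundary conditions,}
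\begin{equation}\label{main}
\frac{N_0}{N}\le\frac{N_1}{V}\,\lambda^D\le\rho\lambda^D .
\end{equation}
{\it The constant $1$ in the first inequality is optimal.}

\medskip\noindent{\bf Theorem 2.} {\it As $N\to\infty$,}
\begin{gather}
M_1(N)=(1+o(1))\sqrt{\frac{3N}{4\pi}},\label{M1}\\
\Big(\frac14-o(1)\Big)\frac N{\ln N}\le M_2(N)\le
\Big(\frac2e+o(1)\Big)\frac N{\ln N},\label{M2}\\
\frac{1-o(1)}{4\zeta(D/2)}\,N\le M_D(N)\le N\qquad(D\ge3).\label{M3}
\end{gather}
{\it If $D=2$ and $\ln N/(2\rho\lambda^2)\to c\in(0,\infty)$, then for every
sequence of potentials}
\begin{equation}\label{Fc}
\limsup\frac{N_0}N\le
\begin{cases}e^{-c},&c\le1,\\ 1/(ec),&c\ge1.\end{cases}
\end{equation}

The orders of magnitude in (\ref{M1}) and (\ref{M2}) are familiar from uniform
systems. What is new there is the constants, valid for every $W$. The right side
of (\ref{Fc}) is below $1/(1+c)$ for every $c>0$. We obtain the exact asymptotic
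constant only for $D=1$. Our lower bounds use external potentials, so we make no
claim that Theorem 2 is optimal among translation invariant systems.

The main tool is an imaginary gauge transformation. It goes back to McBryan and
Spencer \cite{MS}, to Koma and Tasaki \cite{KT} for quantum lattice systems, and
to Davies \cite{Davies} for heat kernels. For a single particle, $v$ is the
ratio of heat content to heat trace, and these two quantities were compared in
\cite{BHV}. The passage from the one-dimensional gas to a Brownian field follows
an idea used in \cite{Castin,LNR}.

\section{The degeneracy condition and the $D=3$ case}

The arguments of this section hold in every dimension, and we put $D=3$ only at
the end. Let $\E$ be the expectation for the pair $(X,Y)$ with density $K^2/Z$.
Let $P_1$ project on the functions symmetric in particles $2,\dots,N$, and
define $K_1,Z_1,\E_1$ with $P_1$ in place of $P$. Particle 1 is a fixed point
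with probability $(N-1)!\,Z_1/(N!\,Z)$, so that
\[
N_1=Z_1/Z .
\]

\medskip\noindent{\bf Lemma 1.} {\it For real symmetric Lipschitz functions
$F,G$ on $\Lambda^N$,}
\begin{equation}\label{twist}
\E\,e^{2F(X)-2G(Y)}\le\E\,e^{U(X)},\qquad
U=2(F-G)+\beta\max\{|\nabla F|^2,|\nabla G|^2\}.
\end{equation}
{\it The same holds for $\E_1$ if $F,G$ are symmetric in particles $2,\dots,N$.}

\medskip\noindent{\it Proof.} We work on the range of $P$, or of $P_1$. Let
$s_1\ge s_2\ge\dots$ be the singular values of $S=e^Fe^{-\beta H/2}e^{-G}$, and
$\mu_1\le\mu_2\le\dots$ the eigenvalues of $\beta H-U$. For $0\le s\le1$ put
\[
F_s=(1-s)G+sF,\qquad \phi_s=e^{-s\beta H/2}e^{-G}\psi,\qquad
\psi_s=e^{F_s}\phi_s .
\]
In the sense of forms,
${\rm Re}\langle e^{2F_s}\phi_s,H\phi_s\rangle
=\langle\psi_s,(H-|\nabla F_s|^2)\psi_s\rangle$.
Since $|\nabla F_s|^2$ is convex in $s$, it follows that
\[
\frac d{ds}\|\psi_s\|^2\le-\langle\psi_s,(\beta H-U)\psi_s\rangle
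\le-\mu_1\|\psi_s\|^2 .
\]
Hence $s_1^2\le e^{-\mu_1}$.

The same computation applies on the $k$-th antisymmetric tensor power of the
Hilbert space, with $H,F,G,U$ replaced by their sums over the $k$ copies. It
gives $s_1^2\cdots s_k^2\le e^{-\mu_1-\dots-\mu_k}$. Weak logarithmic
majorization implies weak majorization. Together with the Golden-Thompson
inequality (see \cite{Simon} for both facts), this gives
\[
\sum_js_j^2\le\Tr e^{-\beta H+U}\le\Tr\big(e^{-\beta H}e^U\big).
\]
After division by $Z$, or by $Z_1$, this is (\ref{twist}). \done

\noindent{\it Proof of Theorem 1.} The idea is to make one particle
distinguishable, which costs only the factor $N_1$. Let $\tau_j$ exchange
particles $1$ and $j$, with $\tau_1$ the identity. Splitting the permutation
group into cosets gives
\begin{equation}\label{coset}
K(X,Y)=\frac1N\sum_{j=1}^NK_1(X,\tau_jY).
\end{equation}
Let $\varphi$ be real, and let $g>0$ be even and integrable. We use convexity of
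the square, and then the Schwarz inequality with weight $g(x_1-y_1)$:
\begin{equation}\label{tag}
\frac{\langle\varphi,\gamma\varphi\rangle}N
\le\frac1Z\int\Big(\int\varphi(x_1)K_1(X,Y)\,dx_1\Big)^2dX'dY
\le N_1\,\E_1\frac{(\varphi^2*g)(y_1)}{g(x_1-y_1)} .
\end{equation}
Take $\varphi=1_\Lambda$ and $g(u)=e^{-|u|^2/(2\beta)}$, so that
$\varphi^2*g\le(2\pi\beta)^{D/2}$. Lemma 1 with $F=G=p\cdot x_1$ gives
\[
\E_1e^{2p\cdot(x_1-y_1)}\le e^{\beta|p|^2}.
\]
Average this over a centered Gaussian $p$ with variance $1/(4\beta)$ in each
component. The result is $\E_1[1/g(x_1-y_1)]\le2^{D/2}$. Thus
$v\le N_1(4\pi\beta)^{D/2}$, which is (\ref{main}).

On a torus the first inequality of (\ref{tag}) is unchanged. Extend $W$
periodically in $x_1$. Let particle 1 move in a cube of $n^D$ periods with
Dirichlet walls, while the others stay on the torus. Call the resulting kernel
$K_1^{(n)}$. The Schwarz inequality and Lemma 1 apply as before and give
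\[
\int\Big(\int K_1^{(n)}dx_1\Big)^2dX'dY\le\lambda^D\iint(K_1^{(n)})^2 .
\]
By the Feynman-Kac formula, the sum of $K_1^{(n)}$ over the periodic images of
$x_1$ is at most the torus kernel $K_1$. It tends to $K_1$ as the walls recede
from $y_1$. The right side is therefore at most $n^D\lambda^DZ_1$, while the
left side divided by $n^D$ tends to its torus counterpart. This proves
(\ref{main}) on the torus.

For the periodic ideal gas,
$N_1=(Z_{N-1}/Z_N)\sum_ke^{-\beta k^2}\le\sum_ke^{-\beta k^2}$, where $Z_N$ now
denotes the $N$-particle partition function. At fixed $V$ and $T$ we have
$N_0/N\to1$ as $N\to\infty$. The last sum is asymptotic to $V/\lambda^D$ for
large $V$, so the constant is optimal. \done

For lower bounds we use an ideal gas with a nearly flat ground state. Take a
smooth concave $\psi$ on $[0,L]$, positive inside, zero at the ends and affine
near them, with $\|\psi\|_2=1$ and $(\int\psi)^2\ge(1-\epsilon)L$. The bounded
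potential $\psi''/\psi$ has ground state $\psi$, with energy zero.

If $\phi$ is an excited state of energy $E$, its Darboux-Crum transform
\cite{Crum} $z=\phi'-(\psi'/\psi)\phi$ vanishes at the ends and satisfies
\[
-z''+\big(2(\psi'/\psi)^2-\psi''/\psi\big)z=Ez .
\]
This potential is nonnegative, and the transforms of different excited states
are orthogonal. By the min-max principle, the $k$-th excited level is at least
$(\pi k/L)^2$.

Use the potential $\psi''/\psi$ in each of the $D$ coordinates. A level of
energy $E>0$ holds at least $j$ particles with probability
$e^{-j\beta E}Z_{N-j}/Z_N\le e^{-j\beta E}$. With $a=L/\lambda$, the mean number
of excited particles is therefore at most
\[
n_D(a)=\sum_{j\ge1}(\vartheta_j^D-1),\qquad
\vartheta_j=\sum_{k\ge0}e^{-\pi jk^2/(4a^2)}\le1+\frac a{\sqrt j}.
\]
For large $a$ the terms with $j>a^2$ sum to $O(a^2)$. Each of the others is at
most $a^Dj^{-D/2}+O((a/\sqrt j)^{D-1})$. Hence
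\begin{equation}\label{nD}
n_D(a)\le\begin{cases}O(a^2),&D=1,\\ (2+o(1))\,a^2\ln a,&D=2,\\
(\zeta(D/2)+o(1))\,a^D,&D\ge3.\end{cases}
\end{equation}
Keeping only the ground state term of $\gamma$ and letting $\epsilon\to0$, we
find
\begin{equation}\label{ideal}
M_D(N)\ge a^D\big(1-n_D(a)/N\big).
\end{equation}

For $D=3$ the choice $a^3=N/(2\zeta(3/2))$, together with Theorem 1, proves
(\ref{M3}). Recall that $\rho\lambda^3=\zeta(3/2)(T_c/T)^{3/2}$. For $T\ge T_c$
the cube of side $a\lambda$ fits inside $\Lambda$, and a high potential confines
the gas to it. We conclude that {\it for $T\ge T_c$ the largest zero-momentum
fraction lies, in the thermodynamic limit, between $\frac14(T_c/T)^{3/2}$ and
$\zeta(3/2)(T_c/T)^{3/2}$.} The exponent $1$ in Roepstorff's bound is thus
replaced by the optimal exponent $3/2$. Near and below $T_c$ his bound remains
smaller than $\rho\lambda^3$.

\section{The cases $D=1$ and $D=2$}

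In low dimension the distinguishable particle does not give the right order, and
we must transform all particles together. For the upper bounds we put $\beta=1$,
so that $\lambda^2=4\pi$. All error terms in them are uniform in $\Lambda$ and
$W$.

Let $\Theta(X)=p\cdot\sum_ix_i$. Multiply the two kernels in (\ref{gamma}) by
$e^{\Theta(X)-\Theta(Y)}$ and $e^{\Theta(Y)-\Theta(X)}$ respectively, each taken
at its own first argument $X$. This multiplies $\gamma(x+s,x)$ by
$e^{p\cdot s}$. The Schwarz inequality and Lemma 1, with $p=s/(2N)$, give
\begin{equation}\label{gauss}
\int\gamma(x+s,x)\,dx\le Ne^{-p\cdot s+N|p|^2}=Ne^{-|s|^2/(4N)}.
\end{equation}

At shorter distances the best transformation depends on the density profile. For
arbitrary $W$ that profile may fluctuate strongly. The next lemma lets the
transformation depend on the configuration.

\medskip\noindent{\bf Lemma 2.} {\it For every $J$ there is a constant $C_J$
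with the following property for $0<\delta<1/C_J$. Let $A,B\subset\R^D$ have the
same finite positive volume. Let $\sigma_1,\dots,\sigma_J$ be vector fields whose
suprema and Lipschitz constants are at most $\delta^5$. Suppose that for $j$ in
a possibly empty subset $\mathcal J$ they have disjoint supports, and that
$\sigma_j=\nabla\theta_j$ with $\theta_j=1$ on $A$ and $\theta_j=0$ on $B$. Put}
\begin{gather*}
u_j(X)=\Big(\sum_i|\sigma_j(x_i)|^2\Big)^{1/2},\qquad
Q(u)=\sum_{j\in\mathcal J}\frac1{4(u_j^2+\delta)},\\
m_A(X)=\sum_ie^{-\delta^5{\rm dist}(x_i,A)} .
\end{gather*}
{\it If $t>0$ is a function on $\R^J$ and $\ln t$ has Lipschitz constant at most
$\delta^{-2}$, then}
\begin{equation}\label{local}
\int_A\!\int_B\gamma\le(1+C_J\delta)\,|A|\;
\E\Big[\frac{t(u)\,m_A+m_B/t(u)}2\,e^{-Q(u)}\Big].
\end{equation}

\noindent{\it Proof.} Constants $C$ depend only on $J$. Let $\chi_w(X)$ be the
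Gaussian density in $w\in\R^J$ with mean $u(X)$ and standard deviation $\delta^3$
in each component. Write $z=|u(X)-w|/\delta^3$. We insert $1=\int\chi_w(X')\,dw$
in (\ref{gamma}). Since $|u(X)-u(X')|\le\sqrt J\delta^5$,
\[
\chi_w(X')\le\bar\chi_w(X):=\chi_w(X)\,e^{\sqrt J\delta^2z}.
\]
For fixed $w$ put
\[
p_j=\frac1{2(w_j^2+\delta)},\qquad
\theta=\sum_{j\in\mathcal J}p_j\big(\theta_j-\tfrac12\big),\qquad
\Theta(X)=\sum_i\theta(x_i).
\]
Then $\theta=Q(w)$ on $A$ and $\theta=-Q(w)$ on $B$. We apply
$2ab\le ra^2+b^2/r$ with $r=t(w)e^{2\Theta(X')-2\Theta(Y)}$, and then the
Schwarz inequality in $x_1$:
\begin{multline*}
\int_AK\,dx_1\int_BK\,dx_1\le\frac{|A|}2e^{-2Q(w)}
\Big[t(w)\int_Ae^{2\Theta(X)-2\Theta(Y)}K^2dx_1\\
+\frac1{t(w)}\int_Be^{2\Theta(Y)-2\Theta(X)}K^2dx_1\Big].
\end{multline*}
The two terms are treated alike, so consider the first. After $\chi_w(X')$ is
replaced by $\bar\chi_w(X)$, symmetry lets us replace $N1_A(x_1)$ by
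$\sum_i1_A(x_i)\le m_A$. We then apply Lemma 1 with $G=\Theta$ and
$F=\Theta+\frac12\ln(m_A\bar\chi_w)$.

Because the supports are disjoint,
\[
|\nabla\Theta|=\Big(\sum_{j\in\mathcal J}p_j^2u_j^2\Big)^{1/2}
\le Q(w)^{1/2}+\delta^2z .
\]
Also $|\nabla\ln m_A|\le\delta^5$ and $|\nabla z|\le\sqrt J\delta^2$. Hence
$|\nabla F|$ and $|\nabla G|$ are at most $Q(w)^{1/2}+C\delta^2(1+z)$. Since
$Q\le J/(4\delta)$, their squares are at most $Q(w)+C\delta(1+z^2)$. The first
term therefore contributes at most
\[
\frac{|A|}2\,\E\int m_A\,t(w)\,e^{-Q(w)+C\delta(1+z^2)}\chi_w(X)\,dw .
\]
Replacing $w$ by $u(X)$ in $Q$ and in $\ln t$ changes the exponent by at most
$C\delta z$. The remaining Gaussian integral is $1+O(\delta)$. \done

\noindent{\it The upper bound for $D=1$.} The sharp inequality of Sz.-Nagy
\cite{Nagy} on the line is $\|f\|_4^4\le3^{-1/2}\|f\|_2^3\|f'\|_2$. It implies
$\|f\|_4^2\le\frac{\sqrt3}4(\|f\|_2^2+\|f'\|_2^2)$. The kernel of
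$(1-d^2/ds^2)^{-1}$ is $\frac12e^{-|s-s'|}$, so by duality
\begin{equation}\label{sob}
\iint\phi(s)\phi(s')e^{-|s-s'|}\,ds\,ds'\le\frac{\sqrt3}2\,\|\phi\|_{4/3}^2 .
\end{equation}

Fix small $h,\epsilon>0$ and a large $R$, and put $\eta=\sqrt h$ and
$\delta=N^{-1/20}$. Take a smooth $\psi$ supported in $(0,1)$, with
$0\le\psi\le1$ and $\int\psi^2\ge1-\epsilon$. Divide the line into cells $I_k$
of length $\ell=2h\sqrt N/\int\psi$, and let $\psi_k$ be $\psi$ rescaled to
$I_k$. Let $\theta_k$ fall from $1$ to $0$ across $I_k$, with
$\theta_k'=-\psi_k/(2h\sqrt N)$. With $\sigma_k=\theta_k'$, put
\[
\nu_k=4h^2u_k^2=\frac1N\sum_i\psi_k(x_i)^2,\qquad
r_k=\min\Big\{\eta,\frac{h^2}{\nu_k}\Big\},\qquad
\mu_k=\frac{m_{I_k}}N .
\]
Then $\sum\nu_k\le1$, $\mu_k\ge\nu_k$ and
$1/(4(u_k^2+\delta))\ge r_k-4\delta$. Let $d_{kl}$ be the sum of $r_j$ over the
cells strictly between $I_k$ and $I_l$.

For $0\le l-k\le R/h$ and large $N$, Lemma 2 applies to
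$\sigma_k,\dots,\sigma_l$, with $\mathcal J=\{j:k<j<l\}$ and $t=\sqrt{r_k/r_l}$.
It gives the following bound, which is symmetric in $k$ and $l$:
\begin{equation}\label{cells}
\frac1N\int_{I_k}\!\int_{I_l}\gamma\le(1+o(1))\,\ell\;
\E\Big[\frac{t\mu_k+\mu_l/t}2\,e^{-d_{kl}}\Big].
\end{equation}
The average of $\sum_k(\mu_k-\nu_k)$ over translations of the grid is
$1+2\delta^{-5}/\ell-\int\psi^2\le\epsilon+o(1)$. We fix a grid for which the
expectation of this sum obeys the same bound. Since $t^{\pm1}\le1/h$, replacing
$\mu$ by $\nu$ changes the sum of the expectations in (\ref{cells}) by at most
$h^{-1}(2R/h+1)(\epsilon+o(1))$.

We now bound the sum with $\nu$ for each configuration. Call a cell dense if
$\nu_k\ge h^2/\eta$. For two dense cells, $t\nu_k=\nu_l/t=\sqrt{\nu_k\nu_l}$.
Place consecutive intervals of lengths $r_k$ on an auxiliary axis. Let
$\phi=(\nu_k/h)^{3/2}$ on the $k$-th interval if $I_k$ is dense, and $\phi=0$
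otherwise. Then $\|\phi\|_{4/3}\le1$, and the integral of $\phi$ over a dense
interval is $\sqrt{h\nu_k}$. Points of the $k$-th and $l$-th intervals are at
most $d_{kl}+2\eta$ apart. Thus (\ref{sob}) gives
\[
h\sum_{k,l\ \rm dense}\sqrt{\nu_k\nu_l}\;e^{-d_{kl}}\le\frac{\sqrt3}2e^{2\eta}.
\]

In any other pair, let $k$ be the index with the smaller $\nu$. Then $I_k$ is
not dense, $r_k=\eta$ and $1\le t^2\le\nu_l/\nu_k$, the last bound being needed
only if $\nu_k>0$. Hence $(t\nu_k+\nu_l/t)/2\le\nu_l$. For fixed $l$, the sum of
$e^{-d_{kl}}$ over cells $k$ that are not dense is at most
$1+2/(1-e^{-\eta})\le5/\eta$. These pairs contribute at most $10/\eta$ in all.

Using (\ref{gauss}) for $|k-l|>R/h$, we arrive at
\[
\frac v{2\sqrt N}\le
\frac{\frac{\sqrt3}2e^{2\eta}+10\eta+(2R/h+1)\epsilon}{1-\epsilon}
+\int_{|s|>R-h}e^{-s^2}ds+o(1).
\]
Let $N\to\infty$, $\epsilon\to0$, $h\to0$ and $R\to\infty$, in this order. We
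get $v\le(1+o(1))\sqrt{3N}$, which is the upper bound in (\ref{M1}). \done

\noindent{\it The lower bound for $D=1$.} We first choose a potential for a
classical field, and then show that the quantum gas converges to that field.

Let $a=\sqrt3/2$ and $\Lambda=(-a,a)$. Let $E_k,e_k$ ($k\ge0$) be the Dirichlet
eigenvalues and eigenfunctions of $-d^2/dx^2$. With independent standard complex
Gaussians $g_k$, the field
\[
B=\sum_k2E_k^{-1/2}g_ke_k
\]
is a planar Brownian bridge whose components have variance $2$ per unit length.
By the skew-product representation \cite{RY}, given $|B|$ the increment of its
phase from $x$ to $y$ is a centered Gaussian of variance $2\int_x^y|B|^{-2}$.
This holds for the bridge because on interior intervals its law differs from
that of Brownian motion only by radial factors at the two ends. Hence the
conditional mean of $|\int B|^2$ given $|B|$ is $I(|B|^2)$, where
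\[
I(n)=\iint\sqrt{n(x)n(y)}\,\exp\Big(-\Big|\int_x^y\frac{dz}{n(z)}\Big|\Big)dx\,dy .
\]
This is the usual phase-fluctuation formula for a quasi-condensate; compare
\cite{PSW}.

The parabola $n_*(x)=a(1-x^2/a^2)$ has integral $1$. Substitute $x=a\tanh\sigma$
and use $(1-d^2/d\sigma^2)\,{\rm sech}=2\,{\rm sech}^3$. This gives
$I(n_*)=a^3\int{\rm sech}^4=a$. By Fatou's lemma, $I$ is lower semicontinuous at
$n_*$ under uniform convergence. The bridge has full support, so for every
$\epsilon>0$ the event
\[
I(|B|^2)>a-\epsilon,\qquad\big|\,\|B\|_2^2-1\big|<\epsilon
\]
has positive probability.

Write $\langle\cdot\rangle_s$ for the law of $B$ conditioned on $\|B\|_2^2=s$,
in the explicit version given in (\ref{cond}) below. We may choose $s$ with
$|s-1|<\epsilon$ so that, under this law, the conditional mean of $|\int B|^2$
is still $I(|B|^2)$ and exceeds $a-\epsilon$ with positive probability.

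Let $\xi(B)=(\int e^{i\pi jx/a}|B|^2dx)_{1\le j\le M}$. As $M\to\infty$ these
coefficients determine $|B|$. By martingale convergence, for some $M$ the
conditional mean of $|\int B|^2$ given $\xi$ exceeds $a-\epsilon$ on a set of
positive measure. By the Lebesgue-Besicovitch theorem, this set contains a
Lebesgue point $\xi_*$ of that bounded function, lying in the support of the law
of $\xi$. Put $w(\xi)=\kappa|\xi-\xi_*|^2$. The weight $e^{-w}$ is a mixture of
indicators of balls centered at $\xi_*$. For large $\kappa$ we therefore have
\begin{equation}\label{choice}
\frac{\langle|\int B|^2e^{-w(\xi(B))}\rangle_s}
{\langle e^{-w(\xi(B))}\rangle_s}>a-\epsilon .
\end{equation}

With $s,M,\xi_*,\kappa$ fixed, consider the quantum gas with
\[
\beta=\frac s{4N},\qquad W=\frac{w_N}\beta,\qquad
w_N(X)=w\Big(\frac sN\sum_n\big(e^{i\pi jx_n/a}\big)_{1\le j\le M}\Big).
\]
This $W$ is a one-body potential plus a pair interaction, up to a constant. We
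claim that $sv$ tends to the left side of (\ref{choice}).

Let the superscript $0$ refer to $W=0$, and let $X_t$ be the ideal Feynman-Kac
path. We have
\[
\E^0w_N(X_0)w_N(X_t)=
\Tr\big(Pw_Ne^{-tH^0}w_Ne^{-(\beta-t)H^0}\big)/Z^0 .
\]
This function of $t$ is convex and symmetric about $\beta/2$. So
$\E^0|w_N(X_t)-w_N(X_0)|^2$ is largest at $t=\beta/2$. There it is at most
$\frac\beta2\E^0|\nabla w_N|^2=O(N^{-2})$, by Lemma 1 with $F=G=pw_N$ expanded
to second order in $p$. Now $K/K^0$ is the conditional mean of
$\exp(-\beta^{-1}\int_0^{\beta/2}w_N(X_t)\,dt)$ given the end points, and
$w_N\ge0$. It follows that
\begin{equation}\label{HS}
\iint\big(K-e^{-w_N(X)/2}K^0\big)^2=o(Z^0).
\end{equation}

Next let $\phi$ be the complex Gaussian field with mode variances
$1/(e^{\beta E_k}-1)$. The weight $e^{-\|\phi\|^2}$ changes these variances to
$e^{-\beta E_k}$. By Wick's theorem, $Pe^{-\beta H^0}$ is therefore proportional
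to the mean of
$e^{-\|\phi\|^2}|\phi^{\otimes N}\rangle\langle\phi^{\otimes N}|$. Put
\[
B_N=2\sqrt\beta\,\phi=\sum_kc_kg_ke_k,\qquad
c_k^2=\frac{4\beta}{e^{\beta E_k}-1}\ \uparrow\ \frac4{E_k}.
\]
The ideal state is thus a mixture of the product states
$(B_N/\|B_N\|)^{\otimes N}$, with weight $q_N(\|B_N\|^2)$. Here
$q_N(y)\propto y^Ne^{-Ny/s}$ is a probability density which concentrates at
$y=s$.

Let $B_N^\perp$ be the part of $B_N$ orthogonal to $e_0$, and let $\alpha$ be an
independent uniform angle. For a bounded continuous function $\Phi$ of the
direction of the field, integration over $g_0$ shows that the mean of
$q_N(\|B_N\|^2)\Phi(B_N)$ is $\int q_N(y)\,p_N(y,\Phi)\,dy$, where
\begin{equation}\label{cond}
p_N(y,\Phi)=\mbox{mean of }\
1_{b>0}\,c_0^{-2}e^{-b/c_0^2}\,\Phi\big(\sqrt b\,e^{i\alpha}e_0+B_N^\perp\big),
\quad b=y-\|B_N^\perp\|^2 .
\end{equation}
The same formula for $B$ defines $p_\infty$, and
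$\langle\Phi\rangle_s=p_\infty(s,\Phi)/p_\infty(s,1)$. The denominator is
positive. Almost surely $B_N^\perp\to B^\perp$ in $L^2$, and $\|B^\perp\|$ has no
atoms. By dominated convergence, $p_N(y_N,\Phi)\to p_\infty(s,\Phi)$ whenever
$y_N\to s$. Since the $p_N$ are uniformly bounded, the mixing measure converges
weakly to $\langle\cdot\rangle_s$.

In a product state the argument of $w$ in $w_N$ has mean $s\,\xi(B_N)/\|B_N\|^2$
and variance $O(1/N)$. So $e^{-w_N/2}$ acts on such a state as a scalar, up to
an error $O(N^{-1/2})$ in norm. Finally, $v$ is the expectation of an operator
of norm $2a$, whose value in the product state is $|\int B_N|^2/\|B_N\|^2$.
Together with (\ref{HS}), these facts prove the claim.

Since $\lambda^2=\pi s/N$, we obtain
\[
\liminf\frac{M_1(N)}{\sqrt N}\ge\frac{a-\epsilon}{\sqrt\pi\,s^{3/2}} .
\]
Letting $\epsilon\to0$ completes the proof of (\ref{M1}). \done

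Thus {\it in one dimension the optimum is approached with pair forces alone, by
a quasi-condensate with a parabolic density profile.}

\medskip\noindent{\it The bounds for $D=2$.} The lower bound in (\ref{M2})
follows from (\ref{nD}) and (\ref{ideal}) with $a^2=N/(2\ln N)$. For the upper
bounds we return to $\beta=1$ and put
\[
\delta=(\ln N)^{-4},\quad r=e^{\sqrt{\ln N}},\quad R=\frac{\sqrt N}{\ln N},
\quad R'=\sqrt N\ln N,\quad\ell=\ln\frac Rr .
\]
Let $\theta(x)=\omega(\ln(|x|/r))$, where the smooth function $\omega$ decreases
from $1$ on $(-\infty,0]$ to $0$ on $[\ell,\infty)$. We choose it with
$|\omega'|\le1/(\ell-2)$ and with $\omega''$ bounded uniformly in $N$. The first
and second derivatives of $\theta$ are $O(1/r)=o(\delta^5)$, and
\[
\int|\nabla\theta|^2\le\frac{2\pi}{\ell-2}=\frac{\lambda^2+o(1)}{\ln N}.
\]

Let $A_a$ be the disc of radius $r$ around $a$. Put $m_a=m_{A_a}$ and
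\[
y_a=2\delta+2\sum_i|\nabla\theta(x_i-a)|^2,\qquad
\Gamma(a,b)=\int_{A_a}\!\int_{A_b}\gamma .
\]
Then $Nv=(\pi r^2)^{-2}\iint\Gamma(a,b)\,da\,db$. By (\ref{gauss}), the pairs
with $|a-b|\le2R$ or $|a-b|\ge R'$ contribute $o(N/\ln N)$ to $v$.

For the other pairs we apply Lemma 2 with $\theta_1=\theta(\cdot-a)$,
$\theta_2=1-\theta(\cdot-b)$ and $\ln t=1/(2y_a)-1/(2y_b)$. It gives
\[
\Gamma(a,b)\le(1+o(1))\,\frac{\pi r^2}2\,
\E\big[m_ae^{-1/y_b}+m_be^{-1/y_a}\big].
\]
For every configuration, and every set $\Omega$ of area at most $\pi R'^2$,
\[
\int m_a\,da=(1+o(1))\,\pi r^2N,\qquad
\int_\Omega y_b\,db\le(2+o(1))\,\frac{\lambda^2N}{\ln N}.
\]
The first relation uses $r\delta^5\to\infty$. Take for $\Omega$ the disc
$|b-a|<R'$ and use $e^{-1/y}\le y/e$. This proves the upper bound in
(\ref{M2}).

For (\ref{Fc}), note that $\Gamma(a,b)=0$ unless $a$ and $b$ lie in the
$r$-neighborhood $\Omega$ of $\Lambda$. Its area is $(1+o(1))V$, which is of
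order $N/\ln N$. The mean of $y_b$ over $\Omega$ is at most $1/c+o(1)$. The
function $e^{-1/y}$ lies below the increasing concave function which equals
$y/e$ for $y\le1$ and $e^{-1/y}$ for $y\ge1$. Jensen's inequality now gives
(\ref{Fc}). \done

The phase-fluctuation picture of \cite{KK} suggests that (\ref{Fc}) is sharp. A
uniform quasi-condensate should give $e^{-c}$, and for $c>1$ one that fills a
fraction $1/c$ of the vessel should give $1/(ec)$. We have not proved this.

\section{The case $D>3$ and the general criterion}

For $D>3$ we take $a^D=N/(2\zeta(D/2))$ in (\ref{ideal}). With Theorem 1 this
gives (\ref{M3}) and completes the proof of Theorem 2. At high temperature the
largest fraction is thus of exact order $(T_c/T)^{D/2}$.

We can now say what degeneracy must mean in the statement of \cite{PR}.
{\it For a sequence of cubes and temperatures with $N\to\infty$, there exist
potentials with $\liminf N_0/N>0$ if and only if}
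\[
\frac{\rho\lambda}{\sqrt N}\quad(D=1),\qquad
\frac{\rho\lambda^2}{\ln N}\quad(D=2),\qquad
\rho\lambda^D\quad(D\ge3)
\]
{\it stays bounded away from zero.}

Necessity follows from $N_0/N\le\lambda^DM_D(N)/V$. For sufficiency, let $a$
solve $n_D(a)=N/2$. By (\ref{nD}), $a^D$ is at least a constant times $\sqrt N$,
$N/\ln N$ or $N$, respectively. Confine the ideal gas of Section 2 to a cube of
volume $\min\{V,a^D\lambda^D\}$. Since $n_D$ is increasing, at least half of the
particles are on average in its nearly flat ground state, and the assertion
follows.

\section{The trapped case}

In a trap the condensate is measured by the largest eigenvalue $\|\gamma\|$, and
the relevant density is the peak density. Degeneracy is necessary in this sense
too.

\medskip\noindent{\bf Theorem 3.} {\it For all $D,N,T$ and $W$,}
\[
\frac{\|\gamma\|}N\le\Big(\frac{8e}\pi\Big)^{D/2}\lambda^D\sup_x\gamma(x,x).
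\]

\noindent{\it Proof.} In (\ref{tag}) take $\|\varphi\|_2=1$ and
$g(u)=\exp(-\sum_j|u_j|/\ell)$, with $\ell=\sqrt{2\beta}$. The function
$m=\varphi^2*g$ satisfies $|\partial_j\ln m|\le1/\ell$ and $\int m=(2\ell)^D$.
Also $1/g(u)\le\sum_\sigma e^{\sigma\cdot u/\ell}$, where $\sigma$ runs over
$\{\pm1\}^D$. For each $\sigma$ apply Lemma 1 with $F=\sigma\cdot x_1/(2\ell)$
and $G=F-\frac12\ln m(x_1)$. This gives
\[
\langle\varphi,\gamma\varphi\rangle/N\le2^De^{D/2}N_1\E_1m(x_1).
\]
By (\ref{coset}), $K^2\ge N^{-2}\sum_jK_1(X,\tau_jY)^2$. Hence
$N_1\E_1m(x_1)\le\int m(x)\gamma(x,x)\,dx$, and the theorem follows. \done

All our estimates are made at a single temperature. They therefore remain valid
if the mass and the potential depend on $T$, as in the last section of
\cite{PR}, with $\lambda$ computed from the mass at that temperature. They use
the positivity of $K$ and the quadratic kinetic energy, so they do not cover
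magnetic fields or the relativistic gas.

\end{document}
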